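\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks[1]
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On Poisson operators and Dirichlet-Neumann maps for Lipschitz coefficients: a proof by energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}
\vspace{-2mm}

We study divergence form elliptic operators in $\R^{d+1}$ with complex Lipschitz coefficients that do not depend on the last variable. Maekawa and Miura proved that the Poisson semigroup is analytic in $H^s(\R^d)$ for $0\le s\le 1$, and that its generator has domain $H^{1+s}(\R^d)$. We give a short proof, both endpoints included, based on energy estimates, difference quotients and one identity of Rellich type. Their factorization formula and their theorem on the Dirichlet-Neumann map follow by the same argument.

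\section{Introduction}\label{sec.intro}

Let $d\ge1$, write the points of $\R^{d+1}$ as $(x,t)\in\R^d\times\R$, and put $\nabla=(\nabla_x,\partial_t)^\top$. The subject of this paper is the operator
\begin{equation}
\mathcal{A}=-\nabla\cdot A\nabla,\qquad A=A(x)=\begin{pmatrix}A'&{\bf r}_1\\ {\bf r}_2^\top&b\end{pmatrix},
\end{equation}
where $A'$ is a $d\times d$ matrix, ${\bf r}_1,{\bf r}_2$ are vectors and $b$ is a scalar. All entries are complex and independent of $t$. We suppose that, for some $\nu_1,\nu_2>0$,
\begin{equation}\label{ellipticity}
\re\langle A(x)\eta,\eta\rangle\ge\nu_1|\eta|^2,\qquad|\langle A(x)\eta,\zeta\rangle|\le\nu_2|\eta||\zeta|,\qquad\eta,\zeta\in\C^{d+1}.
\end{equation}
We write $\mathcal{A}'=-\nabla_x\cdot A'\nabla_x$, $\Omega=\R^d\times(0,\infty)$, $H^s=H^s(\R^d)$ and $L^2=H^0$. The adjoint matrix is $A^*$, and $D_X(T)$ is the domain of an operator $T$ in a space $X$, with the graph norm. A function and the operator of multiplication by it share the same symbol. Inner products and the pairing of $H^{-s}$ with $H^s$ are written $\langle\cdot,\cdot\rangle$ and are linear in the first entry.

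\begin{df}
{\rm (i)} For $f\in H^{1/2}$ let $u=E_Af$ be the solution of $\mathcal{A}u=0$ in $\Omega$ with $u(\cdot,0)=f$ and $\nabla u\in L^2(\Omega)$. The operators $E_A(t)f=u(\cdot,t)$, $t\ge0$, form the Poisson semigroup. Its generator is written $-\mathcal{P}_A$, and $\mathcal{P}_A$ is the Poisson operator.

\noindent{\rm (ii)} The Dirichlet-Neumann map $\Lambda_A:H^{1/2}\to H^{-1/2}$ is given by
\[
\langle\Lambda_Af,g\rangle=\langle A\nabla E_Af,\nabla E_Ag\rangle_{L^2(\Omega)},\qquad f,g\in H^{1/2}.
\]
Its domain in $L^2$ is $\{f\in H^{1/2}:\Lambda_Af\in L^2\}$.
\end{df}

Whether the Poisson semigroup acts in $L^2$ is a question about the Dirichlet problem with $L^2$ data. For bounded measurable coefficients the $L^2$ theory is available for Hermitian matrices, block matrices, constant matrices and their small perturbations; see \cite{JK,AAM}. In the block case the determination of the domain is the Kato square root problem, solved in \cite{AHLMT}. A further class, defined by conditions on ${\bf r}_1$, ${\bf r}_2$ and $b$, is treated in \cite{MM1}. The example of Kenig, Koch, Pipher and Toro \cite{KKPT} shows that \eqref{ellipticity} alone is not enough. Maekawa and Miura \cite{MM2} found that all structural assumptions can be dropped if
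\begin{equation}\label{lipschitz}
{\rm Lip}(A)=\sup_{x\ne y}\frac{|A(x)-A(y)|}{|x-y|}<\infty.
\end{equation}
Our purpose is to give a short proof of their main theorem.

\begin{thm}[\cite{MM2}]\label{thm.1}
Suppose that \eqref{ellipticity} and \eqref{lipschitz} hold.

\noindent{\rm (i)} The operators $E_A(t)$ extend to a strongly continuous analytic semigroup in $L^2$, and $D_{L^2}(\mathcal{P}_A)=H^1$ with equivalent norms. For every $\varepsilon>0$ the operator $\varepsilon+\mathcal{P}_A$ has a bounded $H^\infty$ calculus in $L^2$.

\noindent{\rm (ii)} For $0\le s\le1$ this semigroup maps $H^s$ into itself and is strongly continuous and analytic there, and $D_{H^s}(\mathcal{P}_A)=H^{1+s}$ with equivalent norms.
\end{thm}

The proof in \cite{MM2} builds a parametrix from the principal symbol of $\mathcal{P}_A$. It controls the error by kernel bounds and square function estimates, and concludes by criteria from \cite{MM1}. To reach $s=1$ it applies this analysis again to two auxiliary matrices. For $s<1$ one may instead use the calculus of nonsmooth pseudo-differential operators, as noted in \cite{MM2}. We know of no other proof.

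None of these tools is needed here. The argument has three steps.
\begin{enumerate}
\item By $H^2$ regularity, $\Lambda_A$ maps $H^{3/2}$ to $H^{1/2}$. By interpolation, $P_A=b^{-1}(\Lambda_A+{\bf r}_2\cdot\nabla_x)$ is bounded from $H^1$ to $L^2$.
\item A Rellich identity with a spectral parameter gives
\[
\nu_1\big(\|\nabla_xf\|_{L^2}^2+|\lambda|^2\|f\|_{L^2}^2\big)\le\re\langle b(\lambda+P_A)f,(\lambda+P_{A^*})f\rangle,\qquad\re\lambda>0.
\]
The upper bound for $P_{A^*}$ thus becomes a resolvent estimate for $P_A$. This yields the semigroup, its analyticity and its domain in $L^2$ together.
\item Subtracting the identities for two matrices shows that $P_A:H^{3/2}\to L^2$ is a Lipschitz function of $A$ in the $L^\infty$ norm. Comparing $A$ with its translates then settles $s=1$.
\end{enumerate}

The ingredients have the following origins. The identity, Lemma \ref{lem.rellich}, is the half space Rellich identity of \cite{MM1} written for exponential functions of $t$; we prove it directly. The principle that a bound for $\Lambda_{A^*}$ controls the domain of $\mathcal{P}_A$ is also found in \cite{MM1}, and the idea of passing from $L^2$ to $H^1$ through a factorization comes from \cite{MM2}. Difference quotients are Nirenberg's method \cite{Nirenberg}. The identification of domains by regularity and interpolation goes back to Lions \cite{Lions}; see \cite{AS} for related work on boundary operators. Our contribution is to establish the upper bound first, and then to use the identity as in steps 2 and 3. No result of \cite{MM1,MM2} is assumed.

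\begin{rem}{\rm
In \cite{MM2} the $H^\infty$ calculus is stated for $\mathcal{P}_A$ and proved for $1+\mathcal{P}_A$. The statement has to be read with such a shift: in Appendix \ref{app.shift} we give a real Lipschitz matrix for which $\mathcal{P}_A$ itself is not sectorial in $L^2$. So the range $\varepsilon>0$ in Theorem \ref{thm.1} is optimal. Our proof gives the calculus in every $H^s$, $0\le s\le1$.
}\end{rem}

The other two theorems of \cite{MM2} need little additional work. We realize $\mathcal{A}'$ in $L^2$ and $\mathcal{A}$ in $L^2(\R^{d+1})$ through their sesquilinear forms. Under \eqref{lipschitz}, the classical $H^2$ regularity theorem in the whole space gives
\begin{equation}\label{whole}
D_{L^2}(\mathcal{A}')=H^2,\qquad D_{L^2(\R^{d+1})}(\mathcal{A})=H^2(\R^{d+1}).
\end{equation}
Sums and products of operators carry their natural domains.

\begin{thm}[\cite{MM2}]\label{thm.2}
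Suppose that \eqref{ellipticity} and \eqref{lipschitz} hold, and put $\mathcal{Q}_A=b^{-1}(\bar b\,\mathcal{P}_{A^*})^*$, with the adjoint taken in $L^2$.

\noindent{\rm (i)} With equality of domains, in $L^2$ and in $L^2(\R^{d+1})$ respectively,
\[
\mathcal{A}'=b\,\mathcal{Q}_A\mathcal{P}_A,\qquad\mathcal{A}=-b(\partial_t-\mathcal{Q}_A)(\partial_t+\mathcal{P}_A).
\]
{\rm (ii)} Both $D_{L^2}(\Lambda_A)$ and $D_{L^2}(\mathcal{Q}_A)$ equal $H^1$ with equivalent norms, and for $f\in H^1$,
\[
b\,\mathcal{P}_Af=\Lambda_Af+{\bf r}_2\cdot\nabla_xf,\qquad b\,\mathcal{Q}_Af=\Lambda_Af-\nabla_x\cdot({\bf r}_1f).
\]
\end{thm}

\begin{thm}[\cite{MM2}]\label{thm.3}
Suppose that \eqref{ellipticity} and \eqref{lipschitz} hold, and let $0\le s\le1$. Then $e^{-t\Lambda_A}$ restricts to a strongly continuous analytic semigroup in $H^s$, and $D_{H^s}(\Lambda_A)=H^{1+s}$ with equivalent norms.
\end{thm}

Section \ref{sec.pre} contains the energy estimates, step 1, and a lemma on semigroups. Steps 2 and 3 are carried out in Sections \ref{subsec.L2} and \ref{subsec.H1}. Section \ref{subsec.DN} treats the Dirichlet-Neumann map and is not needed for Theorem \ref{thm.1}. The theorems are deduced in Section \ref{subsec.proof}. The appendix contains two complements.

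\section{Preliminaries}\label{sec.pre}

Constants $C$ depend only on $d$, $\nu_1$, $\nu_2$ and, where \eqref{lipschitz} is assumed, on a bound for ${\rm Lip}(A)$. We use the trace theorem and the interpolation of the spaces $H^s$ freely \cite{LM}. For $h\in\R^d$ let $\tau_h$ be translation by $h$ in the variable $x$. Recall that $f\in H^s$ lies in $H^{s+1}$ if and only if
\[
\|f\|_{H^s}+\sup_{h\neq0}|h|^{-1}\|\tau_hf-f\|_{H^s}
\]
is finite, and that this is an equivalent norm. The same criterion applies to $x$-derivatives in $L^2(\Omega)$.

Let $W$ be the space of functions $u$ with $\nabla u\in L^2(\Omega)$ and $u\in H^1(\R^d\times(0,R))$ for all $R>0$. For $u\in W$ and $t\ge0$ we have
\begin{equation}\label{trace}
\|u(t)-u(0)\|_{L^2}\le t^{1/2}\|\nabla u\|_{L^2(\Omega)},\qquad\|u(t)\|_{\dot H^{1/2}}\le C\|\nabla u\|_{L^2(\Omega)}.
\end{equation}
The subspace $W_0=\{u\in W:u(0)=0\}$ is the completion of $C_0^\infty(\Omega)$ in the norm $\|\nabla u\|_{L^2(\Omega)}$. Put $\mathfrak{a}_A(u,v)=\langle A\nabla u,\nabla v\rangle_{L^2(\Omega)}$. By the Lax-Milgram theorem, each $f\in H^{1/2}$ is the trace of exactly one $u\in W$ such that $\mathfrak{a}_A(u,v)=0$ for all $v\in W_0$. This function is $E_Af$, and
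\begin{equation}\label{energy}
\|\nabla E_Af\|_{L^2(\Omega)}+\|\Lambda_Af\|_{H^{-1/2}}\le C\|f\|_{H^{1/2}},\qquad\re\langle\Lambda_Af,f\rangle\ge C^{-1}\|f\|_{\dot H^{1/2}}^2.
\end{equation}
Since $v-E_Av(0)\in W_0$ for $v\in W$, we also have
\begin{equation}\label{weak}
\langle\Lambda_Af,v(0)\rangle=\mathfrak{a}_A(E_Af,v),\qquad v\in W.
\end{equation}

Uniqueness has two consequences. First, if $u=E_Af$, then $u(\cdot+t)=E_Au(t)$ for $t\ge0$. Second, $\tau_hE_A=E_{A_h}\tau_h$, where $A_h=\tau_hA$. Hence both $T_A=E_A$ and $T_A=\Lambda_A$ satisfy
\begin{equation}\label{translate}
\tau_hT_Af-T_Af=T_{A_h}(\tau_hf-f)+(T_{A_h}-T_A)f.
\end{equation}
The matrix $A_h$ has the same constants as $A$, and under \eqref{lipschitz} we have $\|A_h-A\|_{L^\infty}\le C|h|$.

\begin{lem}\label{lem.energy}
Let $A$ and $B$ be measurable matrices satisfying \eqref{ellipticity}, and let $f,g\in H^{1/2}$. Then $\langle\Lambda_Af,g\rangle=\langle f,\Lambda_{A^*}g\rangle$, and
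\begin{equation}\label{stability0}
\begin{split}
\|\nabla(E_B-E_A)f\|_{L^2(\Omega)}+\|(\Lambda_B-\Lambda_A)f\|_{H^{-1/2}}&\le C\|(B-A)\nabla E_Af\|_{L^2(\Omega)}\\
&\le C\|B-A\|_{L^\infty}\|f\|_{H^{1/2}}.
\end{split}
\end{equation}
\end{lem}

\begin{proof}
By \eqref{weak} for $A$ and for $A^*$, both sides of the first assertion equal $\mathfrak{a}_A(E_Af,E_{A^*}g)$. In the same way $\langle\Lambda_Bf,g\rangle=\langle f,\Lambda_{B^*}g\rangle=\mathfrak{a}_B(E_Af,E_{B^*}g)$, which gives Alessandrini's identity \cite{Alessandrini}
\[
\langle(\Lambda_B-\Lambda_A)f,g\rangle=\mathfrak{a}_{B-A}(E_Af,E_{B^*}g).
\]
Also, $w=(E_B-E_A)f$ lies in $W_0$, so $\mathfrak{a}_B(w,w)=-\mathfrak{a}_{B-A}(E_Af,w)$. Now \eqref{stability0} follows from the Cauchy-Schwarz inequality, \eqref{ellipticity} and \eqref{energy}.
\end{proof}

From here to the end of Section \ref{sec.domain} we assume \eqref{ellipticity} and \eqref{lipschitz}. The next lemma is the usual $H^2$ regularity up to the boundary.

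\begin{lem}\label{lem.H2}
Let $f\in H^{3/2}$ and $u=E_Af$. Then $\|\nabla u\|_{H^1(\Omega)}\le C\|f\|_{H^{3/2}}$, the function $u$ belongs to $C([0,\infty);H^{3/2})\cap C^1([0,\infty);H^{1/2})$, and
\begin{equation}\label{green}
\Lambda_Au(t)=-b\,\partial_tu(t)-{\bf r}_2\cdot\nabla_xu(t),\qquad t\ge0.
\end{equation}
Moreover, $\Lambda_A$ is bounded from $H^{3/2}$ to $H^{1/2}$ and from $H^1$ to $L^2$.
\end{lem}

\begin{proof}
By \eqref{translate}, \eqref{energy} and \eqref{stability0} we have $\|\nabla(\tau_hu-u)\|_{L^2(\Omega)}\le C|h|\|f\|_{H^{3/2}}$. This bounds $\nabla_x\nabla u$ in $L^2(\Omega)$. Since $b$ is independent of $t$ and $|b|\ge\nu_1$, the equation
\begin{equation}\label{pde}
\partial_t(b\,\partial_tu+{\bf r}_2\cdot\nabla_xu)=-\nabla_x\cdot(A'\nabla_xu+{\bf r}_1\partial_tu)
\end{equation}
then bounds $\partial_t^2u$. The continuity in $t$ follows from the trace theorem.

The field $A\nabla u$ lies in $H^1(\Omega)$ and is divergence free. So Green's formula turns \eqref{weak}, applied to $u(\cdot+t)$ and $v\in H^1(\Omega)$, into \eqref{green}. In particular $\Lambda_Af$ is the trace of a component of $-A\nabla u$, whence $\|\Lambda_Af\|_{H^{1/2}}\le C\|f\|_{H^{3/2}}$. Interpolation with \eqref{energy} gives the bound from $H^1$ to $L^2$.
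\end{proof}

We shall use two general facts on a closed, densely defined operator $T$ in a Banach space $X$; see \cite{Haase} for the terminology. If $\|(\lambda+T)^{-1}\|\le M/|\lambda|$ for $\re\lambda>0$, then $T$ is sectorial of angle less than $\pi/2$, and $-T$ generates a strongly continuous analytic semigroup. If $T$ is sectorial and invertible, then it has a bounded $H^\infty$ calculus in the real interpolation space $(X,D_X(T))_{1/2,2}$. The second fact is Dore's theorem \cite{Dore}. It plays the role that Komatsu's theorem has in \cite{MM2}, and Appendix \ref{app.dore} gives a direct proof of the case we use.

\begin{lem}\label{lem.abstract}
Let $T$ be an operator in $L^2$ with domain $H^1$ such that

\noindent{\rm (a)} $T:H^1\to L^2$ and $T:H^2\to H^1$ are isomorphisms;

\noindent{\rm (b)} for $\re\lambda>0$ the inverse $(\lambda+T)^{-1}$ exists and has norm at most $M/|\lambda|$ in $L^2$.

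\noindent Then, for $0\le s\le1$, $e^{-tT}$ restricts to a strongly continuous analytic semigroup in $H^s$, $D_{H^s}(T)=H^{1+s}$ with equivalent norms, and $T$ has a bounded $H^\infty$ calculus in $H^s$.
\end{lem}

\begin{proof}
On $H^1$ we have $(\lambda+T)^{-1}=T^{-1}(\lambda+T)^{-1}T$, so the bound in (b) holds in $H^1$ with another constant. By interpolation it holds in $H^s$, and $T:H^{1+s}\to H^s$ is an isomorphism. Thus the part of $T$ in $H^s$ has the dense domain $H^{1+s}$, and its negative generates a strongly continuous analytic semigroup. This semigroup is the restriction of $e^{-tT}$, because the resolvents agree.

Dore's theorem with $X=H^{1/2}$ gives the calculus in $(H^{1/2},H^{3/2})_{1/2,2}=H^1$. It passes to $L^2$ by $\varphi(T)=T\varphi(T)T^{-1}$, and to $H^s$ by interpolation.
\end{proof}

\section{Analysis of the Poisson operator in $H^s(\R^d)$}\label{sec.domain}

Guided by \eqref{green}, we define
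\begin{equation}\label{def.P}
P_A=b^{-1}(\Lambda_A+{\bf r}_2\cdot\nabla_x),\qquad\text{so that}\qquad\bar bP_{A^*}=\Lambda_{A^*}+\bar{\bf r}_1\cdot\nabla_x.
\end{equation}
By Lemma \ref{lem.H2} both operators are bounded from $H^1$ to $L^2$. We regard them as operators in $L^2$ with domain $H^1$. The same lemma shows that, for $f\in H^{3/2}$ and $u=E_Af$,
\begin{equation}\label{evolution}
\partial_tu(t)=-P_Au(t)\quad(t\ge0),\qquad\|P_Af\|_{H^{1/2}}\le C\|f\|_{H^{3/2}}.
\end{equation}
Formula \eqref{translate} holds for $T_A=P_A$ as well. Finally, Lemma \ref{lem.energy} and an integration by parts give
\begin{equation}\label{adjoint}
\langle w,\bar bP_{A^*}g\rangle=\langle\Lambda_Aw,g\rangle+\langle{\bf r}_1w,\nabla_xg\rangle=\langle\Lambda_Aw-\nabla_x\cdot({\bf r}_1w),g\rangle,\qquad w,g\in H^1.
\end{equation}

\subsection{Domain of the Poisson operator in $L^2(\R^d)$}\label{subsec.L2}

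For $\lambda\in\C$ put $G_\lambda f=(\nabla_xf,\lambda f)^\top$.

\begin{lem}\label{lem.rellich}
For all $f,g\in H^1$ and $\lambda,\mu\in\C$,
\begin{equation}\label{rellich}
\langle b(\lambda+P_A)f,(\mu+P_{A^*})g\rangle=\langle AG_\lambda f,G_\mu g\rangle+(\lambda+\bar\mu)\langle\Lambda_Af,g\rangle.
\end{equation}
\end{lem}

\begin{proof}
By density we may take $f\in H^{3/2}$. Let $u=E_Af$. We differentiate the equality $\langle u(t),\Lambda_{A^*}g\rangle=\langle\Lambda_Au(t),g\rangle$ in $t$, using \eqref{green} and \eqref{pde} on the right. By \eqref{evolution} the result is
\[
\langle P_Au(t),\Lambda_{A^*}g\rangle=\langle A'\nabla_xu(t)-{\bf r}_1P_Au(t),\nabla_xg\rangle
\]
for almost every $t>0$. Both sides are continuous on $[0,\infty)$, so we may set $t=0$. In view of \eqref{def.P}, we obtain
\begin{equation}\label{rellich0}
\langle P_Af,\bar bP_{A^*}g\rangle=\langle A'\nabla_xf,\nabla_xg\rangle.
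\end{equation}
By \eqref{rellich0}, \eqref{adjoint} and \eqref{def.P}, the left side of \eqref{rellich} expands to
\[
\langle A'\nabla_xf,\nabla_xg\rangle+\lambda\big(\langle\Lambda_Af,g\rangle+\langle{\bf r}_1f,\nabla_xg\rangle\big)+\bar\mu\langle\Lambda_Af+{\bf r}_2\cdot\nabla_xf,g\rangle+\lambda\bar\mu\langle bf,g\rangle,
\]
which is the right side.
\end{proof}

\begin{prop}\label{prop.L2}
For $\re\lambda>0$ the map $\lambda+P_A:H^1\to L^2$ is an isomorphism. If also $|\lambda|\ge\varepsilon>0$, then
\begin{equation}\label{resolvent}
\|f\|_{H^1}+|\lambda|\|f\|_{L^2}\le C_\varepsilon\|(\lambda+P_A)f\|_{L^2},\qquad f\in H^1.
\end{equation}
The operator $-P_A$ generates a strongly continuous analytic semigroup in $L^2$, which coincides with $E_A(t)$ on $H^{1/2}$. In other words, $\mathcal{P}_A=P_A$.
\end{prop}

\begin{proof}
Take $g=f$ and $\mu=\lambda$ in \eqref{rellich}. The last term has nonnegative real part by \eqref{energy}. Hence
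\[
\nu_1\|G_\lambda f\|_{L^2}^2\le\nu_2\|(\lambda+P_A)f\|_{L^2}\|(\lambda+P_{A^*})f\|_{L^2}.
\]
For $|\lambda|\ge\varepsilon$ the last factor is at most $C\|f\|_{H^1}+|\lambda|\|f\|_{L^2}\le C_\varepsilon\|G_\lambda f\|_{L^2}$. This proves \eqref{resolvent}, so $\lambda+P_A$ is injective and has closed range.

Let $g\in H^{3/2}$ and $u=E_Ag$. By \eqref{trace} and Lemma \ref{lem.H2} we have $\|u(t)\|_{H^1}\le C(1+t^{1/2})\|g\|_{H^{3/2}}$. Thus $f=\int_0^\infty e^{-\lambda t}u(t)\dd t$ converges in $H^1$, and \eqref{evolution} gives $(\lambda+P_A)f=g$. The range is therefore dense, and so it is all of $L^2$.

For $\re\lambda>0$ we have $|\lambda+\varepsilon|\ge\max\{|\lambda|,\varepsilon\}$. So \eqref{resolvent} shows that $\varepsilon+P_A$ satisfies condition (b) of Lemma \ref{lem.abstract}, and $-P_A$ generates a strongly continuous analytic semigroup. By \eqref{evolution} and uniqueness for the abstract Cauchy problem, $e^{-tP_A}g=E_A(t)g$ for $g\in H^{3/2}$. Both sides are bounded from $H^{1/2}$ to $L^2$, so they agree on $H^{1/2}$.
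\end{proof}

\subsection{Domain of the Dirichlet-Neumann map in $L^2(\R^d)$}\label{subsec.DN}

\begin{prop}\label{prop.DN}
For $|s|\le1/2$ the map $1+\Lambda_A:H^{1+s}\to H^s$ is an isomorphism, and its inverse has norm at most $C$. In particular $D_{L^2}(\Lambda_A)=H^1$ with equivalent norms.
\end{prop}

\begin{proof}
The case $s=-1/2$ follows from \eqref{energy} and the Lax-Milgram theorem. If $f\in H^{1/2}$ and $g=(1+\Lambda_A)f$, then \eqref{translate} reads
\begin{equation}\label{translate.DN}
(1+\Lambda_{A_h})(\tau_hf-f)=\tau_hg-g-(\Lambda_{A_h}-\Lambda_A)f.
\end{equation}
For $g\in H^{1/2}$, the right side has norm at most $C|h|\|g\|_{H^{1/2}}$ in $H^{-1/2}$, by \eqref{stability0}. The case $s=-1/2$ for $A_h$ then gives $\|f\|_{H^{3/2}}\le C\|g\|_{H^{1/2}}$. With Lemma \ref{lem.H2} this is the case $s=1/2$. The remaining cases follow by interpolating the map and its inverse.
\end{proof}

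\subsection{Domain of the Poisson operator in $H^1(\R^d)$}\label{subsec.H1}

A second use of \eqref{rellich} gives an $L^2$ version of \eqref{stability0}.

\begin{lem}\label{lem.stability}
Let $A$ and $B$ satisfy \eqref{ellipticity} and \eqref{lipschitz} with the same bounds. Then for $f\in H^{3/2}$,
\[
\|(P_B-P_A)f\|_{L^2}+\|(\Lambda_B-\Lambda_A)f\|_{L^2}\le C\|B-A\|_{L^\infty}\|f\|_{H^{3/2}}.
\]
\end{lem}

\begin{proof}
Put $\delta=\|B-A\|_{L^\infty}$ and
\[
N_A=\bar b(1+P_{A^*})=\bar b+\Lambda_{A^*}+\bar{\bf r}_1\cdot\nabla_x,
\]
and define $N_B$ in the same way from $B$. Let $g\in H^1$. By \eqref{stability0},
\begin{equation}\label{N}
\|(N_B-N_A)g\|_{H^{-1/2}}\le C\delta\|g\|_{H^1}.
\end{equation}
For $\lambda=-1$ and $\mu=1$, the identity \eqref{rellich} is $\langle(P_A-1)f,N_Ag\rangle=\langle AG_{-1}f,G_1g\rangle$. Subtracting it from the same identity for $B$, we get
\[
\langle(P_B-P_A)f,N_Bg\rangle=\langle(B-A)G_{-1}f,G_1g\rangle-\langle(P_A-1)f,(N_B-N_A)g\rangle.
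\]
By \eqref{evolution} and \eqref{N}, the right side has modulus at most $C\delta\|f\|_{H^{3/2}}\|g\|_{H^1}$. By Proposition \ref{prop.L2} for $B^*$, the function $N_Bg$ runs through all of $L^2$, and $\|g\|_{H^1}\le C\|N_Bg\|_{L^2}$. This proves the estimate for $P_B-P_A$. The other one follows from $\Lambda_A=bP_A-{\bf r}_2\cdot\nabla_x$.
\end{proof}

\begin{prop}\label{prop.H1}
Let $T_A$ be $P_A$ or $\Lambda_A$. Then $T_A$ is bounded from $H^2$ to $H^1$. Conversely, if $f\in H^1$ and $T_Af\in H^1$, then $f\in H^2$.
\end{prop}

\begin{proof}
For $f\in H^2$, formula \eqref{translate} and Lemma \ref{lem.stability} give
\[
\|\tau_hT_Af-T_Af\|_{L^2}\le C\|\tau_hf-f\|_{H^1}+C|h|\|f\|_{H^{3/2}}\le C|h|\|f\|_{H^2}.
\]
This is the first assertion.

Suppose that $f$ and $w=P_Af$ lie in $H^1$. By \eqref{rellich0} and \eqref{adjoint} we have $\mathcal{A}'f=\Lambda_Aw-\nabla_x\cdot({\bf r}_1w)\in L^2$. So $f\in H^2$ by \eqref{whole}.

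Suppose that $f$ and $g=(1+\Lambda_A)f$ lie in $H^1$. Then $f\in H^{3/2}$ by Proposition \ref{prop.DN}, so the right side of \eqref{translate.DN} is $O(|h|)$ in $L^2$ by Lemma \ref{lem.stability}. Proposition \ref{prop.DN} with $s=0$ now gives $\|\tau_hf-f\|_{H^1}=O(|h|)$, and hence $f\in H^2$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm.1}, \ref{thm.2} and \ref{thm.3}}\label{subsec.proof}

\begin{proof}[Proof of Theorem \ref{thm.1}]
Proposition \ref{prop.L2} gives the semigroup in $L^2$ and its domain. It also shows that $T=\varepsilon+\mathcal{P}_A$ is an isomorphism from $H^1$ to $L^2$ and satisfies condition (b) of Lemma \ref{lem.abstract}. By Proposition \ref{prop.H1}, $T$ restricts to a bounded bijection from $H^2$ to $H^1$, so (a) holds too. Since $e^{-t\mathcal{P}_A}=e^{\varepsilon t}e^{-tT}$, Lemma \ref{lem.abstract} gives all the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.2}]
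By \eqref{rellich0} and the definition of the adjoint, a function $f\in H^1$ belongs to $D_{L^2}(\mathcal{A}')$ if and only if $\mathcal{P}_Af\in D_{L^2}(\mathcal{Q}_A)$, and then $\mathcal{A}'f=b\,\mathcal{Q}_A\mathcal{P}_Af$. This is the first factorization.

By \eqref{adjoint}, $H^1\subset D_{L^2}(\mathcal{Q}_A)$, and the formula for $\mathcal{Q}_A$ holds on $H^1$. Conversely, let $w\in D_{L^2}(\mathcal{Q}_A)$, and write $w=(1+\mathcal{P}_A)f$ with $f\in H^1$. Then $\mathcal{P}_Af=w-f\in D_{L^2}(\mathcal{Q}_A)$. So $f\in D_{L^2}(\mathcal{A}')=H^2$, and $w\in H^1$ by Proposition \ref{prop.H1}. The norms are equivalent because $\mathcal{Q}_A$ is closed. Together with \eqref{def.P} and Proposition \ref{prop.DN}, this proves (ii).

It follows that $\partial_t+\mathcal{P}_A$ and $\partial_t-\mathcal{Q}_A$ both have domain $H^1(\R^{d+1})$. For $u,v$ in this space put $w=(\partial_t+\mathcal{P}_A)u$. We take the Fourier transform in $t$, apply \eqref{rellich} with $\lambda=\mu=i\xi$, and integrate over $\xi\in\R$. This gives
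\[
\langle A\nabla u,\nabla v\rangle_{L^2(\R^{d+1})}=\langle bw,(\partial_t+\mathcal{P}_{A^*})v\rangle_{L^2(\R^{d+1})}.
\]
If $w\in H^1(\R^{d+1})$, the right side equals $\langle-b(\partial_t-\mathcal{Q}_A)w,v\rangle_{L^2(\R^{d+1})}$. Then $u$ is in the domain of $\mathcal{A}$, and $\mathcal{A}u=-b(\partial_t-\mathcal{Q}_A)w$. Conversely, if $u$ is in the domain of $\mathcal{A}$, then $u\in H^2(\R^{d+1})$ by \eqref{whole}. Since $\mathcal{P}_A$ is bounded from $H^1$ to $L^2$ and from $H^2$ to $H^1$, we get $w\in H^1(\R^{d+1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.3}]
By \eqref{energy}, $T=1+\Lambda_A$ is the operator of a bounded coercive form on $H^{1/2}$. It therefore satisfies condition (b) of Lemma \ref{lem.abstract}; see \cite[Chapter VI]{Kato}. Condition (a) follows from Propositions \ref{prop.DN} and \ref{prop.H1}, and the lemma applies.
\end{proof}

\appendix
\section{Appendix}

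\subsection{Remark on the shift in the $H^\infty$ calculus}\label{app.shift}

The following matrix is a Lipschitz version of the example in \cite{KKPT}. The solutions for the discontinuous matrix are studied in detail in \cite{Axelsson}.

\begin{prop}
Let $d=1$, $\sigma(x)=\max\{-1,\min\{1,x\}\}$ and
\[
A(x)=\begin{pmatrix}1&-\sqrt3\,\sigma(x)\\ \sqrt3\,\sigma(x)&1\end{pmatrix}.
\]
Then \eqref{ellipticity} and \eqref{lipschitz} hold, but $\sup_{\lambda>0}\|\lambda(\lambda+\mathcal{P}_A)^{-1}\|_{L^2\to L^2}=\infty$. Hence $\mathcal{P}_A$ is not sectorial in $L^2$, and it has no bounded $H^\infty$ calculus on any sector.
\end{prop}

\begin{proof}
The matrix is Lipschitz and satisfies \eqref{ellipticity} with $\nu_1=1$ and $\nu_2=2$. Suppose that the supremum is $M<\infty$. Put $B_n(x)=A(nx)$, and let $B_\infty$ be the matrix obtained by replacing $\sigma(x)$ with ${\rm sgn}\,x$. The resolvent is the Laplace transform of the semigroup, so rescaling the bound at $\lambda=1/n$ gives
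\begin{equation}\label{false}
\Big\|\int_0^\infty e^{-t}E_{B_n}(t)g\dd t\Big\|_{L^2}\le M\|g\|_{L^2},\qquad g\in H^{1/2}.
\end{equation}
By the first inequality in \eqref{stability0} and dominated convergence, $\nabla E_{B_n}g\to\nabla E_{B_\infty}g$ in $L^2(\Omega)$. In view of \eqref{trace}, the estimate \eqref{false} also holds for $n=\infty$.

Consider $U(x,t)=-{\rm Im}\,(|x|+it)^{-1/3}$ in $\Omega$. It is positive, continuous and homogeneous of degree $-1/3$. It is harmonic in the two quadrants $\pm x>0$, where $B_\infty$ is constant with symmetric part $I$. On the line $x=0$ we have
\[
\partial_xU(\pm0,t)=\mp\tfrac{\sqrt3}{6}\,t^{-4/3},\qquad\partial_tU(0,t)=-\tfrac16\,t^{-4/3}.
\]
So the flux $\partial_xU-\sqrt3\,({\rm sgn}\,x)\partial_tU$ vanishes on both sides of this line, and $\nabla\cdot B_\infty\nabla U=0$ weakly in $\Omega$.

Let $0<\rho\le1$ and $g_\rho=U(\cdot,\rho)$. Since $|\nabla U|=\frac13(x^2+t^2)^{-2/3}$ and $U\le t|x|^{-4/3}$, the function $U(x,t+\rho)$ belongs to $W$. It therefore equals $E_{B_\infty}g_\rho$. Positivity, \eqref{false} and homogeneity now give
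\[
0<\Big\|\int_1^\infty e^{-t}U(\cdot,t)\dd t\Big\|_{L^2}\le M\|g_\rho\|_{L^2}=M\rho^{1/6}\|g_1\|_{L^2}.
\]
This is impossible for small $\rho$.
\end{proof}

\subsection{Proof of the case of Dore's theorem used in Lemma \ref{lem.abstract}}\label{app.dore}

Here the constants may depend on $T$. We know that $T$ is sectorial of some angle $\omega<\pi/2$ in $H^{1/2}$, and that $T:H^{3/2}\to H^{1/2}$ is an isomorphism. Fix $\omega<\theta'<\theta<\pi/2$, and let $\Gamma$ be the positively oriented boundary of the sector $|\arg z|<\theta'$. Let $\varphi$ be bounded and holomorphic for $|\arg z|<\theta$, with power decay at $0$ and at $\infty$. We have to show that $\varphi(T)$ has norm at most $C\sup|\varphi|$ in $H^1$.

By Cauchy's theorem $\int_\Gamma\varphi(z)(z+T)^{-1}\dd z=0$, so
\[
\varphi(T)=\frac1{2\pi i}\int_\Gamma\varphi(z)K_z\dd z,\qquad K_z=(z-T)^{-1}-(z+T)^{-1}=2T(z-T)^{-1}(z+T)^{-1}.
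\]
With $r=|z|$, the resolvent bounds give $\|K_z\|_{H^s\to H^{s'}}\le Cr^{s'-s-1}$ for $s,s'\in\{1/2,3/2\}$. Put $J=(1-\Delta_x)^{1/2}$ and $S_r=(J/r)^{1/2}+(J/r)^{-1/2}$. The four bounds together say that $S_rK_zS_r$ has norm at most $C/r$ in $H^1$. Hence, for $f,g\in H^1$,
\[
|\langle\varphi(T)f,g\rangle_{H^1}|\le C\sup|\varphi|\int_0^\infty\|S_r^{-1}f\|_{H^1}\|S_r^{-1}g\|_{H^1}\frac{\dd r}{r}.
\]
By Plancherel's theorem $\int_0^\infty\|S_r^{-1}f\|_{H^1}^2\dd r/r=\|f\|_{H^1}^2$. The Cauchy-Schwarz inequality gives the required bound.\qed

\begin{thebibliography}{99}

\bibitem{AS} M. S. Agranovich and A. M. Selitskii, Fractional powers of operators corresponding to coercive problems in Lipschitz domains, Funct. Anal. Appl. {\bf 47} (2013), 83--95.

\bibitem{Alessandrini} G. Alessandrini, Stable determination of conductivity by boundary measurements, Appl. Anal. {\bf 27} (1988), 153--172.

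\bibitem{AAM} P. Auscher, A. Axelsson and A. McIntosh, Solvability of elliptic systems with square integrable boundary data, Ark. Mat. {\bf 48} (2010), 253--287.

\bibitem{AHLMT} P. Auscher, S. Hofmann, M. Lacey, A. McIntosh and Ph. Tchamitchian, The solution of the Kato square root problem for second order elliptic operators on $\R^n$, Ann. of Math. {\bf 156} (2002), 633--654.

\bibitem{Axelsson} A. Axelsson, Non unique solutions to boundary value problems for non symmetric divergence form equations, arXiv:0709.2255.

\bibitem{Dore} G. Dore, $H^\infty$ functional calculus in real interpolation spaces, Studia Math. {\bf 137} (1999), 161--167.

\bibitem{Haase} M. Haase, {\it The Functional Calculus for Sectorial Operators}, Birkh\"auser, 2006.

\bibitem{JK} D. Jerison and C. Kenig, The Dirichlet problem in non-smooth domains, Ann. of Math. {\bf 113} (1981), 367--382.

\bibitem{Kato} T. Kato, {\it Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

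\bibitem{KKPT} C. Kenig, H. Koch, J. Pipher and T. Toro, A new approach to absolute continuity of elliptic measure, with applications to non-symmetric equations, Adv. Math. {\bf 153} (2000), 231--298.

\bibitem{Lions} J.-L. Lions, Espaces d'interpolation et domaines de puissances fractionnaires d'op\'erateurs, J. Math. Soc. Japan {\bf 14} (1962), 233--241.

\bibitem{LM} J.-L. Lions and E. Magenes, {\it Non-Homogeneous Boundary Value Problems and Applications I}, Springer, 1972.

\bibitem{MM1} Y. Maekawa and H. Miura, On domain of Poisson operators and factorization for divergence form elliptic operators, arXiv:1307.6517.

\bibitem{MM2} Y. Maekawa and H. Miura, On Poisson operators and Dirichlet-Neumann maps in $H^s$ for divergence form elliptic operators with Lipschitz coefficients, arXiv:1307.8151.

\bibitem{Nirenberg} L. Nirenberg, Remarks on strongly elliptic partial differential equations, Comm. Pure Appl. Math. {\bf 8} (1955), 649--675.

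\end{thebibliography}

\end{document}
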